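\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\F{\mathbb{F}}
\def\J{\mathcal{J}}
\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\begin{document}

\title[A nilpotency theorem for solvable Poisson algebras]{A short proof of the nilpotency theorem for solvable Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Poisson algebra $P$, over a field of any characteristic, is solvable of derived length $n$ as a Lie algebra. Siciliano and Usefi proved that the Poisson ideal $\J$ generated by the elements $\{\{\{x_1,x_2\},\{x_3,x_4\}\},x_5\}$ is associative nilpotent, with index bounded in terms of $n$. We give a short proof of this theorem which starts from the axioms and quotes no other result. As a complement, we show that the best bound for the index lies between $2^{n-2}$ and $12\cdot 2^n$.
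\end{abstract}

\maketitle

\section{Introduction}

A recurring question in the theory of polynomial identities is what a Lie identity says about an associative product. The question is natural for Poisson algebras, that is, for unital commutative associative algebras $P$ carrying a Lie bracket $\{,\}$ such that
$$
\{xy,z\}=x\{y,z\}+y\{x,z\},\qquad x,y,z\in P.
$$
The study of their identities goes back to Farkas \cite{F} and was continued by Mishchenko, Petrogradsky and Regev \cite{MPR}. Lie nilpotence and solvability of symmetric Poisson algebras were examined by Monteiro Alves and Petrogradsky \cite{MP}.

For a Lie solvable ring, the ideal generated by the elements $[[[x_1,x_2],[x_3,x_4]],x_5]$ is nilpotent. This is due to Zalesskii and Smirnov \cite{ZS} and, when $3$ is invertible, to Sharma and Srivastava \cite{SS}. Siciliano and Usefi \cite[Theorem 3.3]{SU} established the Poisson counterpart: if $P$ is solvable of derived length $n$, then the Poisson ideal $\J$ generated by the elements $\{\{\{x_1,x_2\},\{x_3,x_4\}\},x_5\}$ is associative nilpotent of index bounded by a function of $n$. Fern\'andez Ouaridi, Siciliano and Towers \cite[\S 4]{FST} recently showed that the bracket with $x_5$ cannot be omitted. The proof in \cite{SU}, which is the only one we know of, consists of nine steps and also relies on a lemma about products of commutators adapted from \cite{MP}. It gives a bound of order $15^n$.

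Our main purpose is to prove this theorem more simply (Theorem \ref{main}). As in \cite{SU}, we move down the derived series one term at a time. Let $A$ be the derived subalgebra of a Lie ideal. The key observation is that, when $A$ is central, its elements pass through brackets like scalars, and a classical remark of Herstein \cite{H} then gives $A^2\J=0$ at once. This replaces Steps 4--8 of \cite{SU}, which form the bulk of that proof. When $A$ is only abelian, a sign argument gives $A^2\{A,P\}^2=0$, and this removes the need for the lemma from \cite{MP}. The theorem follows by combining the two statements.

We then add two complements, neither of which is needed for the proof. In Theorem \ref{growth} we show that the best bound for the index of $\J$ has order exactly $2^n$. In Corollary \ref{nil} we recover the result of \cite{SU} that $\{P,P\}P$ is nil when $P$ is solvable and the characteristic is not $2$.

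\section{Definitions and notation}

Throughout, $P$ denotes a Poisson algebra over an arbitrary field $\F$. We write $\{x,y,z\}$ for $\{\{x,y\},z\}$. If $U$ and $V$ are subspaces of $P$, then $UV$ and $\{U,V\}$ are spanned by the elements $uv$ and $\{u,v\}$, respectively, with $u\in U$ and $v\in V$. Powers $U^k$ are always associative powers, and $U$ is \emph{associative nilpotent} if $U^k=0$ for some $k$.

A \emph{Lie ideal} is a subspace $U$ with $\{U,P\}\subseteq U$. It is a \emph{Poisson ideal} if also $UP\subseteq U$. If $U$ and $V$ are Lie ideals, then $\{U,V\}$ is a Lie ideal by the Jacobi identity, and $UP$ is a Poisson ideal by the Leibniz rule. Hence an inclusion in $UP$ may be checked in the Poisson algebra $P/UP$.

For a Lie ideal $U$ we put $\delta_0(U)=U$ and $\delta_{k+1}(U)=\{\delta_k(U),\delta_k(U)\}$. We call $P$ \emph{solvable of derived length} $n$ if $n$ is the least integer with $\delta_n(P)=0$. The elements $\{\{x_1,x_2\},\{x_3,x_4\},x_5\}$ span the Lie ideal $\{\delta_2(P),P\}$, so the Poisson ideal which they generate is
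$$
\J=\{\delta_2(P),P\}P.
$$

\section{Lie ideals and associative nilpotency}

In the next three lemmas, $I$ is any Lie ideal of $P$ and $A=\{I,I\}$. The first lemma is the Poisson form of Herstein's remark on Lie ideals of rings \cite[Chapter 1]{H}. Its second inclusion is Step 3 in the proof of \cite[Theorem 3.3]{SU}.

\begin{lem}\label{herstein}
We have $AP\subseteq I+I^2$ and $\{I^2,P\}\subseteq I$. Consequently, $\{AP,P\}\subseteq I$.
\end{lem}
\Proof For $a,b\in I$ and $x\in P$, the Leibniz rule gives
$$
\{a,b\}x=\{a,bx\}-b\{a,x\}\in I+I^2,\qquad \{ab,x\}=\{a,bx\}+\{b,ax\}\in I.
$$
\qed

The ideal $\J$ enters through the following lemma.

\begin{lem}\label{central}
We have $A^2\J\subseteq \{A,P\}P$.
\end{lem}
\Proof Factoring out $\{A,P\}P$, we may assume that $\{A,P\}=0$. Then $u\{x,y\}=\{ux,y\}$ for all $u\in A$ and $x,y\in P$, and this element lies in $I$ by Lemma \ref{herstein}. Therefore, for $u,v\in A$ and $x_1,\ldots,x_5\in P$,
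$$
uv\{\{x_1,x_2\},\{x_3,x_4\},x_5\}=\{u\{x_1,x_2\},\,v\{x_3,x_4\},\,x_5\}\in\{\{I,I\},P\}=0.
$$
\qed

Next we pass from $\{A,P\}$ to $\{A,A\}$. We use the skew-symmetry of a product of commutators, a familiar device in the study of Lie nilpotent algebras (cf. \cite[\S 8]{MP}).

\begin{lem}\label{abelian}
Both $\{A,I\}^2$ and $A^2\{A,P\}^2$ are contained in $\{A,A\}P$.
\end{lem}
\Proof Factoring out $\{A,A\}P$, we may assume that $\{A,A\}=0$. Let $a,b,c,d\in I$ and $u,v\in A$. Since $A$ and $I$ are Lie ideals, $A$ contains the two elements
\begin{align*}
\{v,ab\}&=a\{v,b\}+b\{v,a\},\\
\{ab,c,d\}&=a\{b,c,d\}+b\{a,c,d\}+\{a,c\}\{b,d\}+\{a,d\}\{b,c\}.
\end{align*}
Applying the derivation $\{u,\cdot\}$, which vanishes on $A$, we get
\begin{equation}\label{skew}
\{u,a\}\{v,b\}=-\{u,b\}\{v,a\},\qquad \{u,a\}\{b,c,d\}=-\{u,b\}\{a,c,d\}.
\end{equation}
Consider the function
$$
F=\{a_1,a_2,a_3\}\{a_4,a_5,a_6\},\qquad a_1,\ldots,a_6\in I,
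$$
whose values span $\{A,I\}^2$. It changes sign under the transpositions $(1\,2)$ and $(4\,5)$ of its arguments. By \eqref{skew} it also changes sign under $(3\,6)$ and $(3\,4)$, taking $u=\{a_1,a_2\}$, and under $(6\,1)$, taking $u=\{a_4,a_5\}$. These five transpositions generate $S_6$, so every permutation of the arguments multiplies $F$ by its sign. Interchanging the two factors of $F$ is an odd permutation, whence $2F=0$. Cyclic permutations of $a_1,a_2,a_3$ are even, whence $3F=0$ by the Jacobi identity. Thus $F=0$, that is, $\{A,I\}^2=0$.

Finally, $v\{u,x\}=\{u,vx\}$ for $u,v\in A$ and $x\in P$. So Lemma \ref{herstein} gives
$$
A\{A,P\}=\{A,AP\}\subseteq\{A,I+I^2\}\subseteq\{A,I\}P,
$$
and squaring yields $A^2\{A,P\}^2=0$. \qed

We can now prove the theorem of Siciliano and Usefi.

\begin{thm}\label{main}
If $P$ is solvable of derived length $n$, then $\J$ is associative nilpotent of index bounded in terms of $n$ alone. Explicitly, $\J=0$ for $n\leq 2$, and $\J^{t_n}=0$ for $n\geq 2$, where $t_n=(7\cdot 6^{n-2}-2)/5$.
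\end{thm}
\Proof Let $k\geq 2$ and take $I=\delta_{k-1}(P)$, so that $A=\delta_k(P)$. By Lemmas \ref{central} and \ref{abelian},
$$
A^6\J^2=A^2(A^2\J)^2\subseteq A^2\{A,P\}^2P\subseteq\delta_{k+1}(P)P.
$$
Hence $\J^t\subseteq\delta_k(P)P$ implies $\J^{6t+2}\subseteq\delta_{k+1}(P)P$. Now $\J\subseteq\delta_2(P)P$, while $t_2=1$ and $t_{k+1}=6t_k+2$. By induction, $\J^{t_k}\subseteq\delta_k(P)P$ for all $k\geq 2$, and the theorem follows. \qed

\begin{rem}\emph{The final iteration follows the plan of Step 9 in \cite{SU}, and the inclusion $A\{A,P\}\subseteq\{A,I\}P$ is Step 2 there. The inclusion $\{A,I\}^2\subseteq\{A,A\}P$ appears in \cite{SU} for $I=P$, and with a cube in place of the square for general $I$. The proof above involves no division, so it is valid over any commutative ground ring.}
\end{rem}

We turn to the size of the best bound. Here we use differential operators in the sense of Grothendieck \cite[\S 16.8]{G}. Taking repeated commutators with multiplications is also the idea behind Farkas's construction of customary identities \cite{F}.

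Let $D$ be an $\F$-linear map between modules over a commutative algebra $R$, and put $[D,r]=Dr-rD$ for $r\in R$. The map $D$ has \emph{order at most} $-1$ if $D=0$, and \emph{order at most} $d\geq 0$ if every $[D,r]$ has order at most $d-1$. Since $[D,rs]=[D,r]s+r[D,s]$, it suffices to test this on algebra generators of $R$. Since $[DE,r]=D[E,r]+[D,r]E$, bounds on the order add under composition.

\begin{lem}\label{ideal}
For every Poisson ideal $K$ of $P$ and every $k\geq 1$ we have
$$
K^{3\cdot 2^k}\delta_k(P)\subseteq\delta_k(K)P.
$$
\end{lem}
\Proof We may assume that $\delta_k(K)=0$. Put $m=2^k$ and $R=P^{\otimes m}$, and regard $P$ as an $R$-module through the multiplication $R\to P$. The Lie monomial defining $\delta_k$ gives a linear map $f\colon R\to P$ with image $\delta_k(P)$ which vanishes on $K^{\otimes m}$.

The map $f$ is a composite of $m-1$ maps $P^{\otimes i}\to P^{\otimes(i-1)}$, each of which brackets two adjacent factors. Multiplying these two factors instead gives algebra homomorphisms, through which every $P^{\otimes i}$ becomes an $R$-module. Each of the $m-1$ maps has order at most $2$, because
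$$
\{zx,y\}-z\{x,y\}=x\{z,y\},\qquad x\{z,wy\}-wx\{z,y\}=xy\{z,w\},
$$
and likewise with the two factors interchanged. So $f$ has order at most $2m-2$.

It is therefore enough to prove the following claim for $0\leq j\leq m$ and $d\geq -1$: if $D\colon R\to P$ has order at most $d$ and vanishes on the ideal $R_j=K^{\otimes j}\otimes P^{\otimes(m-j)}$, then $K^{j+d+1}D(R)=0$. If $j=0$ or $d=-1$, then $D=0$. Otherwise we use induction on $j+d$. Given $z\in K$, let $z_j\in R$ be the tensor with $z$ in position $j$ and $1$ elsewhere. Then
$$
zD=Dz_j-[D,z_j].
$$
Here $Dz_j$ has order at most $d$ and vanishes on $R_{j-1}$, while $[D,z_j]$ has order at most $d-1$ and vanishes on $R_j$. By induction, $K^{j+d}$ annihilates the images of both maps, and the claim follows. \qed

\begin{thm}\label{growth}
Let $n\geq 3$.
\begin{enumerate}
\item If $P$ is solvable of derived length $n$, then $\J^{12\cdot 2^n}=0$.
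\item Over every field there is a solvable Poisson algebra of derived length $n$ for which $\J^{2^{n-2}-1}\neq 0$.
\end{enumerate}
\end{thm}
\Proof (1) Put $K=\delta_3(P)P$. Lemma \ref{abelian} with $I=\delta_1(P)$ and $A=\delta_2(P)$ gives
$$
\J^4\subseteq A^2\{A,P\}^2P\subseteq K.
$$
Lemma \ref{herstein} with $I=\delta_2(P)$ gives $\{K,K\}\subseteq\delta_2(P)$, so $\delta_k(K)\subseteq\delta_{k+1}(P)$ for all $k\geq 1$. By Lemma \ref{ideal},
$$
K^{3\cdot 2^k}\delta_k(P)\subseteq\delta_{k+1}(P)P.
$$
Starting from $K=\delta_3(P)P$ and applying this for $k=3,\ldots,n-1$, we obtain $K^{1+3(2^n-8)}\subseteq\delta_n(P)P=0$. In particular $K^{3\cdot 2^n}=0$, and (1) follows.

(2) Let $S$ be the symmetric Poisson algebra of the free Lie algebra on $x_1,x_2,\ldots$. It is a domain and is not solvable. Equip $P=S[t]/(t^{2^n-1})$ with the Poisson bracket
$$
\{xt^i,yt^j\}=\{x,y\}t^{i+j+1},\qquad x,y\in S.
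$$
Then $\delta_k(P)$ is the image of $\delta_k(S)\,t^{2^k-1}\F[t]$, so $P$ has derived length $n$. The ideal $\J$ contains $wt^4$, where $w=\{\{x_1,x_2\},\{x_3,x_4\},x_5\}$ is computed in $S$ and is nonzero. Since $4(2^{n-2}-1)<2^n-1$, we have $(wt^4)^{2^{n-2}-1}\neq 0$. \qed

Lastly, Lemmas \ref{herstein} and \ref{abelian} give a direct proof of parts (1) and (2) of \cite[Theorem 3.6]{SU}. In characteristic zero, the result goes back to \cite[Theorem 7.2]{MPR}.

\begin{cor}\label{nil}
Suppose that $P$ is solvable and that $\F$ has characteristic $p\neq 2$. Then $\{P,P\}P$ is nil, and it is nil of bounded index if $p>0$.
\end{cor}
\Proof Let $k\geq 1$, $I=\delta_{k-1}(P)$ and $A=\delta_k(P)$. Take $a,b\in I$ and put $z=\{a,b\}$. By Lemma \ref{herstein}, the element $4abz=\{a^2,b^2\}$ lies in $I$, so $\{abz,a,b\}\in\{A,I\}$. Modulo $\{A,I\}P$ we have $\{z,a\}\equiv\{z,b\}\equiv 0$, and hence
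$$
0\equiv\{abz,a,b\}\equiv\{-az^2,b\}\equiv -z^3.
$$
Lemma \ref{abelian} now gives $z^6\in\delta_{k+1}(P)P$. The elements $z$ generate the ideal $\delta_k(P)P$, which is therefore nil modulo $\delta_{k+1}(P)P$. If $p>0$, then $p^2\geq 6$, and additivity of the Frobenius map gives $x^{p^2}\in\delta_{k+1}(P)P$ for every $x\in\delta_k(P)P$. Both assertions follow because the derived series reaches $0$. \qed

\end{document}
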